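\documentclass[12pt]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsfonts,amssymb,amsmath}

\def \le {\leqslant}
\def \ge {\geqslant}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{Large}
\centerline{\bf On Moshchevitin's answer to a question of N. Chevallier:}
\centerline{\bf a proof by parity}
\end{Large}
\vskip+0.5cm

\begin{small}
{\bf Abstract.}\, We give a short elementary proof, by an explicit example in every dimension $n\ge 2$, of Moshchevitin's theorem that simultaneous approximation by the columns of unimodular matrices can be arbitrarily slow.
\end{small}
\vskip+0.5cm

{\bf 1. Simultaneous approximation and unimodular matrices.}

Take real numbers $\xi_1,\dots,\xi_n$ such that $1,\xi_1,\dots,\xi_n$ are linearly independent over $\mathbb{Z}$, and write $\xi=(1,\xi_1,\dots,\xi_n)$. The {\it error} of an integer point $(q,a_1,\dots,a_n)$ with denominator $q\ge1$ is $\max_j|q\xi_j-a_j|$. If $\|x\|$ stands for the distance from $x$ to $\mathbb{Z}$, the least error attainable with denominators up to $t$ is
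$$
\psi_\xi(t)=\min_{q\in\mathbb{Z},\,1\le q\le t}\ \max_{1\le j\le n}\|q\xi_j\|.
$$
A {\it best approximation vector} is an integer point whose error equals $\psi_\xi(q)$ and is not attained with a smaller denominator. The first such vector has $q=1$. Dirichlet's theorem, in Minkowski's form, gives
\begin{equation}\label{dir}
\psi_\xi(t)\le t^{-1/n},\qquad t\ge 1.
\end{equation}

When $n=1$, pairs of consecutive convergents of $\xi_1$ supply infinitely many unimodular matrices in which each column has error less than $1/q$. Answering a question of Chevallier \cite{che}, Moshchevitin \cite[Th\'eor\`eme 1]{mos} showed that for $n=2$ no function tending to zero can take the place of $1/q$. His result is the case $n=2$ of the following statement. The extension to larger $n$ is announced in \cite{mos} without proof.

\vskip+0.2cm
{\bf Theorem 1.}\,{\it Let $n\ge2$, and let $\varphi(t)$, $t\ge1$, be a positive non-increasing function which tends to zero as $t\to\infty$. Put
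$$
\varepsilon=\min\left\{1,\frac{1}{4\varphi(1)}\right\}.
$$
Then there are $\xi_1,\dots,\xi_n$, linearly independent over $\mathbb{Z}$ together with $1$, such that every integer matrix
\begin{equation}\label{mat}
M=\left(
\begin{array}{ccc}
q^{(0)}&\dots&q^{(n)}\\
a_1^{(0)}&\dots&a_1^{(n)}\\
\vdots&&\vdots\\
a_n^{(0)}&\dots&a_n^{(n)}
\end{array}
\right),\qquad \det M=\pm1,\qquad q^{(0)},\dots,q^{(n)}\ge1,
\end{equation}
satisfies
$$
\max_{0\le i\le n}\ \frac{\max_{1\le j\le n}|q^{(i)}\xi_j-a_j^{(i)}|}{\varphi(q^{(i)})}\ge\varepsilon .
$$
}

The proof in \cite{mos}, the only earlier one known to us, confines the good approximations to an inductively constructed sequence of two-dimensional lattices. Each new lattice has to be positioned with respect to finite families of affine planes determined by its predecessors, and a case analysis then excludes every possible basis of $\mathbb{Z}^3$. Our argument looks at one column only. The first row of a unimodular matrix contains an odd number, so it is enough to find a vector $\xi$ for which {\it every odd denominator gives a large error}. Lacunary series provide such a vector.

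The same example yields a result on best approximations. For $n=2$ it implies Proposition 2 of \cite{mos}, whose proof is not written out there.

\vskip+0.2cm
{\bf Theorem 2.}\,{\it For every $n\ge2$ there is a vector $\eta=(1,\eta_1,\dots,\eta_n)$, with coordinates linearly independent over $\mathbb{Z}$, all of whose best approximation vectors have even last coordinate. In particular, no $n+1$ of them form a unimodular matrix.}
\vskip+0.2cm

The construction has two earlier sources, although we use no result from either.

One is Khintchine's work \cite{khi} on singular systems and inhomogeneous approximation (see \cite[Chapter V]{cas}, the survey \cite{sur}, and \cite{hkn} for recent developments). From it come the idea of placing a point extremely close to a succession of rational lines, and the idea of bounding errors from below by replacing a real number with a nearby fraction. The restriction to odd denominators is an inhomogeneous problem of this kind.

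The other is a paper of Schleischitz \cite[Section 5]{sch} on the Dirichlet spectrum. He uses series of the form (\ref{xi}) below, with different growth conditions. He also bounds $\|q\xi_j\|$ from below under a non-divisibility assumption on $q$, by separating a partial sum from the tail as we do in Lemma 2. What we add is the reduction of Chevallier's question to such an estimate by parity.

Sections 2--4 contain the whole proof of Theorem 1. Section 5 is needed only for Theorem 2.

\vskip+0.3cm
{\bf 2. Lemmas.}

Fix $n\ge2$. Given {\it even} integers $2=b_1<b_2<b_3<\dots$, set
\begin{equation}\label{xi}
Q_\nu=b_1b_2\cdots b_\nu,\qquad
\xi_j=\frac1{Q_j}+\frac1{Q_{j+n}}+\frac1{Q_{j+2n}}+\cdots,\qquad 1\le j\le n.
\end{equation}
Since $b_k\ge4$ for $k\ge2$, comparison with a geometric series gives
\begin{equation}\label{tail}
\sum_{k\ge\nu}\frac1{Q_k}<\frac2{Q_\nu},\qquad \nu\ge1.
\end{equation}
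In particular $0<\xi_j<1$.

\vskip+0.2cm
{\bf Lemma 1.}\,\,{\it The numbers $1,\xi_1,\dots,\xi_n$ are linearly independent over $\mathbb{Z}$.}

Proof.\,\, Suppose that $m_1\xi_1+\dots+m_n\xi_n\in\mathbb{Z}$ with integers $m_j$. Extend these periodically by $m_{k+n}=m_k$, so that $\sum_{k\ge1}m_k/Q_k\in\mathbb{Z}$. Let $r_\nu=\sum_{k>\nu}m_k/Q_k$. As $Q_k$ divides $Q_\nu$ for $k\le\nu$, the number $Q_\nu r_\nu$ is an integer. By (\ref{tail}),
$$
|Q_\nu r_\nu|\le\frac{2\max_j|m_j|}{b_{\nu+1}}\to0,\qquad\nu\to\infty.
$$
Thus for all large $\nu$ we have $r_{\nu-1}=r_\nu=0$, and so $m_\nu=Q_\nu(r_{\nu-1}-r_\nu)=0$. By periodicity all the $m_j$ vanish. $\Box$

\vskip+0.2cm
{\bf Lemma 2.}\,\,{\it Let $\nu\ge1$, and let $j\in\{1,\dots,n\}$ be congruent to $\nu$ modulo $n$. If $q$ is odd and $1\le q\le b_{\nu+2}$, then
$$
\|q\xi_j\|>\frac1{2Q_\nu}.
$$
}

Proof.\,\, Cut the series for $\xi_j$ after the term $1/Q_\nu$. The next index is $\nu+n\ge\nu+2$, so by (\ref{tail})
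$$
\xi_j=\frac{A}{Q_\nu}+r,\qquad 0<r<\frac2{Q_{\nu+2}}.
$$
Here $A$ is an odd integer: the term $1/Q_\nu$ contributes $1$ to it, and each earlier term contributes a multiple of $b_\nu$. Since $qA$ is odd and $Q_\nu$ is even, $qA/Q_\nu$ is not an integer. Hence
$$
\|q\xi_j\|\ge\frac1{Q_\nu}-qr>\frac1{Q_\nu}-\frac{2b_{\nu+2}}{Q_{\nu+2}}
=\frac1{Q_\nu}\left(1-\frac2{b_{\nu+1}}\right)\ge\frac1{2Q_\nu}.\quad\Box
$$

\vskip+0.3cm
{\bf 3. Numbers $b_\nu$.}

Start from $b_1=2$. Once $b_1,\dots,b_\nu$ are chosen, let $b_{\nu+1}$ be the least even integer greater than $b_\nu$ such that
\begin{equation}\label{choice}
\varphi(b_{\nu+1})\le\frac1{2Q_\nu}.
\end{equation}
It exists because $\varphi$ tends to zero. Define $\xi_1,\dots,\xi_n$ by (\ref{xi}).

\vskip+0.2cm
{\bf Lemma 3.}\,\,{\it Every odd integer $q\ge1$ satisfies
$$
\|q\xi_1\|>\frac14\qquad\text{or}\qquad\max_{1\le j\le n}\|q\xi_j\|>\varphi(q).
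$$
}

Proof.\,\, If $q\le b_3$, the first inequality is Lemma 2 with $\nu=1$. Otherwise $b_{\nu+1}<q\le b_{\nu+2}$ for some $\nu\ge2$, and Lemma 2 together with (\ref{choice}) gives
$$
\max_{1\le j\le n}\|q\xi_j\|>\frac1{2Q_\nu}\ge\varphi(b_{\nu+1})\ge\varphi(q).\quad\Box
$$

\vskip+0.3cm
{\bf 4. Proof of Theorem 1.}

Take the numbers $\xi_j$ of Section 3. Lemma 1 gives the required independence. A matrix (\ref{mat}) has odd determinant, so one of its columns $(q,a_1,\dots,a_n)$ has $q$ odd. For this column, Lemma 3 and the inequality $\varphi(q)\le\varphi(1)$ give
$$
\frac{\max_j|q\xi_j-a_j|}{\varphi(q)}\ge\frac{\min\{\varphi(q),1/4\}}{\varphi(q)}\ge\varepsilon.\quad\Box
$$

\vskip+0.3cm
{\bf 5. Proof of Theorem 2.}

The first best approximation vector always has the odd denominator $1$. We therefore move the parity condition to the last coordinate. Take the numbers $\xi_j$ of Section 3 for $\varphi(t)=9t^{-1/n}$, and put
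$$
\theta=8+\xi_n,\qquad
\eta=(1,\eta_1,\dots,\eta_n)=\frac1\theta\,(\theta,\xi_1,\dots,\xi_{n-1},1).
$$
The coordinates of $\eta$ are linearly independent over $\mathbb{Z}$ by Lemma 1. Moreover $8<\theta<9$, and $0<\eta_j<1/8$ for $1\le j\le n$.

Let $(q,a_1,\dots,a_n)$ be a best approximation vector for $\eta$, with error $\delta=\psi_\eta(q)$. Then $\delta\le\psi_\eta(1)<1/8$, and $\delta\le q^{-1/n}$ by (\ref{dir}) applied to $\eta$. Write $a=a_n$. This is the integer nearest to $q\eta_n$, so $0\le a\le q$. We have
$$
\|a\xi_n\|=\|a\theta\|\le|a\theta-q|=\theta\,|a-q\eta_n|\le9\delta .
$$
For $j<n$, the identity $\eta_j=\xi_j\eta_n$ gives
$$
\|a\xi_j\|\le|a\xi_j-a_j|=|\xi_j(a-q\eta_n)+(q\eta_j-a_j)|\le2\delta .
$$
If $a$ were odd, we would have $1\le a\le q$, and therefore both
$$
\|a\xi_1\|\le2\delta<\frac14\qquad\text{and}\qquad
\max_{1\le j\le n}\|a\xi_j\|\le9q^{-1/n}\le\varphi(a).
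$$
This contradicts Lemma 3, so $a$ is even. A square matrix whose columns are best approximation vectors for $\eta$ thus has only even entries in its last row, and its determinant is even. $\Box$

\begin{thebibliography}{9}

\bibitem{cas} J. W. S. Cassels, {\it An Introduction to Diophantine Approximation}, Cambridge University Press, 1957.

\bibitem{che} N. Chevallier, Best simultaneous Diophantine approximations and multidimensional continued fraction expansions, Mosc. J. Comb. Number Theory 3:1 (2013), 3--56.

\bibitem{hkn} L. Hong, D. Kleinbock, V. Neckrasov, Uniform Diophantine approximation with restrictions via total density of collections of subspaces, arXiv:2603.25988 (2026).

\bibitem{khi} A. Khintchine, \"Uber eine Klasse linearer diophantischer Approximationen, Rend. Circ. Mat. Palermo 50 (1926), 170--195.

\bibitem{sur} N. G. Moshchevitin, Khintchine's singular Diophantine systems and their applications, Russian Math. Surveys 65:3 (2010), 433--511; arXiv:0912.4503.

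\bibitem{mos} N. Moshchevitin, Sur une question de N. Chevallier li\'ee \`a l'approximation diophantienne simultan\'ee, J. Th\'eor. Nombres Bordeaux 28:3 (2016), 583--595; arXiv:1310.6691. Our references are to the arXiv version.

\bibitem{sch} J. Schleischitz, Exact uniform approximation and Dirichlet spectrum in dimension at least two, arXiv:2202.04951 (2022).

\end{thebibliography}

\end{document}
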